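# A short proof that Kac–Moody root systems have finitely many quantum roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hébert and Philippe proved that a Kac–Moody root system of rank $n\ge2$ has finitely many quantum roots, in fact at most $n^{n+5}$, and they classified these roots. We prove finiteness in half a page: the vectors of pairings of quantum coroots with the simple roots form an antichain. A second short argument replaces their case analysis by one table of partitions. It gives their bound, the better bound $6^n$, and a compact classification. Symmetrizability is not assumed.

## 1. Introduction

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix of size $n=|I|$. Fix linearly independent simple roots $\alpha_i$ and linearly independent simple coroots $\alpha_i^\vee$, with $\langle\alpha_i^\vee,\alpha_j\rangle=a_{ij}$. Let $W$ be the Weyl group, with simple reflections $r_i$ and length function $\ell$. A real root $\beta$ has a coroot $\beta^\vee$ and a reflection $s_\beta$. Put $\operatorname{ht}(\sum x_i\alpha_i^\vee)=\sum x_i$.

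A positive real root $\beta$ is **quantum** if
$$\ell(s_\beta)=2\operatorname{ht}(\beta^\vee)-1 .$$
Write $e_i=\alpha_i^\vee$ and regard coroots as vectors $x=\sum x_ie_i\in\mathbb Z^I$. Let $Q$ be the set of coroots of quantum roots, and put
$$p_i(x)=\langle x,\alpha_i\rangle=\sum_j a_{ji}x_j,\qquad p(x)=(p_i(x))_{i\in I}.$$
Vectors are compared coordinatewise.

### Previous results

Hébert and Philippe [HP] proved the following.

- The set $Q$ is finite (their Theorem 1.1). This is the fact about $Q$ from which they derive their finiteness theorems for the affinized Bruhat order.
- Coordinates of elements of $Q$ are at most $\max(6,n+1)$, and $|Q|\le n^{n+5}$ for $n\ge2$ (§2.5).
- The set $Q$ is classified by ten types of sequences of Dynkin diagrams, some with subtypes (§2.6).

Their finiteness proof occupies §§2.2–2.5, about twenty lemmas and propositions. It compares, case by case, the positions at which the letters of a reduced word occur for the $k$-th time. I know of no other proof for general $A$.

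For symmetric $A$, the quantum roots are the elementary (or small) roots of $W$. Brink and Howlett [BH] proved that these are finite in number, and Brink [Br] classified them.

### What is new

**Theorem 1.** *If $x,y\in Q$ and $p(x)\le p(y)$, then $x=y$. Consequently $Q$ is finite.*

**Theorem 2.** *Every coordinate of every element of $Q$ is at most $n$. Hence $|Q|\le(n+1)^n$, which is less than $n^{n+5}$ for $n\ge2$. Moreover, $|Q|\le6^n$.*

Some matrices have $|Q|\ge2^{n-1}$, so the last bound is optimal up to the base of the exponential. Theorem 3 below classifies $Q$ using two infinite families of triples of partitions and two exceptional triples.

Section 2 is a complete proof of finiteness. Sections 3 and 4 give the bound $(n+1)^n$, and so recover the quantitative theorem of [HP]. Section 5 completes the classification and proves the bound $6^n$.

### Tools and credits

We use only the following standard facts about real roots [Ka, Ch. 3 and §5.1].

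1. Every real root is positive or negative. The map $\beta\mapsto\beta^\vee$ is injective, is $W$-equivariant and preserves positivity. Also $\langle\beta^\vee,\beta\rangle=2$ and $s_{w\beta}=ws_\beta w^{-1}$.
2. The reflection $r_i$ permutes the positive real roots other than $\alpha_i$.
3. If $w\alpha_i$ is positive, then $\ell(wr_i)=\ell(w)+1$.

Theorem 1 also uses Dickson's lemma: *every antichain in $\mathbb N^n$ is finite.* Indeed, extracting subsequences one coordinate at a time shows that every infinite sequence in $\mathbb N^n$ has a weakly increasing subsequence.

Lemmas 4, 5 and 7 are versions of preliminary steps in [HP, §§2.2–2.4], and are proved here from scratch. Studying $p(x)$ in place of $x$ is reminiscent of proofs of Drozd's theorem that a weakly positive unit form has finitely many positive roots (see [Ri, Ch. 1]). Taking differences along the arms of a star-shaped diagram is standard in the theory of rigid local systems (see [Os, §1]).

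The list of triples in Section 3 is the one found by Magyar, Weyman and Zelevinsky for multiple flag varieties of finite type [MWZ, Theorem 2.4], extending a list of Simpson [Si]. We derive it directly. No result of these works is used in the proofs.

## 2. Finiteness

**Lemma 4.** *Let $x\in Q$. Then $p_i(x)>0$ for some $i$. For every such $i$, either $x=e_i$, or else $p_i(x)=1$ and $x-e_i\in Q$.*

*Proof.* For a positive real root $\beta$, put $D(\beta)=2\operatorname{ht}(\beta^\vee)-1-\ell(s_\beta)$. Since $\langle\beta^\vee,\beta\rangle=2$, some $k=p_i(\beta^\vee)$ is positive. Take any such $i$ and suppose $\beta\ne\alpha_i$. Then $\gamma=r_i\beta$ is positive, $\gamma^\vee=\beta^\vee-ke_i$, and $\ell(s_\beta)=\ell(r_is_\gamma r_i)\le\ell(s_\gamma)+2$. Hence
$$D(\beta)\ge D(\gamma)+2(k-1).$$
As $D$ vanishes on simple roots, induction on the height of the coroot gives $D\ge0$. So $D(\beta)=0$ forces $k=1$ and $D(\gamma)=0$. ∎

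*Proof of Theorem 1.* We use induction on $\operatorname{ht}(x)$ and apply Lemma 4 throughout. Choose $i$ with $p_i(x)>0$. Then $p_i(y)>0$ as well.

If $x=e_i$, then $p_i(y)\ge2$, so $y=e_i$.

Otherwise $x-e_i\in Q$, and $p(x-e_i)\le p(y-e_i)$ by linearity. The left side has a positive coordinate, so $y\ne e_i$. Therefore $y-e_i\in Q$, and induction gives $x-e_i=y-e_i$.

Finally, $p_i\le2$ on $Q$. Thus $x\mapsto(2-p_i(x))_{i\in I}$ maps $Q$ injectively onto an antichain in $\mathbb N^I$, which is finite by Dickson's lemma. ∎

## 3. Statement of the classification

If $j\ne i$ and $a_{ji}\ne0$, call $j$ a *neighbour* of $i$ of *multiplicity* $-a_{ji}$. Adjacency is symmetric, though multiplicities need not be. **Neighbours are always counted with multiplicity.** Calling $y_j$ the *value* of $j$, we have
$$p_i(y)=2y_i-(\text{sum of the values of the neighbours of }i).\tag{1}$$

**Frames.** A pair $(S,T)$ with $T\subseteq S\subseteq I$ and $S\ne\varnothing$ is a *frame* if:

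- **(a)** $S$ can be ordered so that each vertex except the first has exactly one earlier neighbour. In particular, $S$ is a tree.
- **(b)** Each connected component of $T$ has one vertex, its *centre*, with exactly three neighbours in $S$. Every other vertex of the component has at most two neighbours in $S$, each of multiplicity one.

Let $1_S=\sum_{i\in S}e_i$.

**Arms and words.** Fix a frame and a component $C$ of $T$, with centre $c$. For each of the three neighbours $v_1$ of $c$ in $S$, walk in $S$ away from $c$:
$$c=v_0,\ v_1,\ \dots,\ v_q .$$
Stop at the first $v_q$, $q\ge1$, that lies outside $T$ or is a leaf of $S$. By (b) there is no choice along the way. This gives three *arms*, which cover $C$. A multiple neighbour gives a repeated arm, and distinct arms meet only at $c$.

Let $y\in\mathbb N^I$ be positive on $T$ and agree with $1_S$ outside $T$. The *word* of $y$ on an arm is
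$$(d_0,\dots,d_q)=(y_{v_0}-y_{v_1},\ \dots,\ y_{v_{q-1}}-y_{v_q},\ y_{v_q}).$$
Thus $y_{v_k}=d_k+\dots+d_q$, and all three words have the same sum $N=y_c$.

A word is *admissible* if its entries are nonnegative and $d_k\le d_j+1$ whenever $j<k$. The nonzero entries of three admissible words form an unordered triple of partitions of $N$, the *type* of $y$ at $C$.

Call $y$ *good* if, at every component of $T$, its three words are admissible and its type is in the following list. Here $1^N$ means $N$ parts equal to $1$, and $H_1=(1\mid1\mid1)$.
$$
\begin{aligned}
H_N&=(N-1,\,1\mid 1^N\mid 1^N) &&(N\ge1),\\
K_{2m}&=(m,\,m\mid m,\,m-1,\,1\mid 1^{2m}) &&(m\ge2),\\
K_{2m+1}&=(m+1,\,m\mid m,\,m,\,1\mid 1^{2m+1}) &&(m\ge2),\\
X&=(4,2\mid 2,2,2\mid 1^6),\\
Y&=(3,3\mid 2,2,2\mid 2,1^4).
\end{aligned}
$$
Observe that
$$\text{in every listed type with }N\ge2,\text{ the maxima of the three partitions sum to }N+1.\tag{2}$$

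**Theorem 3.** *Let $x\in\mathbb N^I$, $S=\{i:x_i\ge1\}$ and $T=\{i:x_i\ge2\}$. Then $x\in Q$ if and only if $(S,T)$ is a frame and $x$ is good.*

## 4. Necessity, and the bound $(n+1)^n$

A *move at $i$* replaces $y$ by $y+e_i$, and is allowed when $p_i(y)=-1$. By (1), this means that the values of the neighbours of $i$ sum to $2y_i+1$. By Lemma 4, every element of $Q$ is obtained from a simple coroot by moves.

**Lemma 5.** *Let $x\in Q$, with $S$ and $T$ as in Theorem 3. Then $(S,T)$ is a frame, and $x$ is obtained from $1_S$ by moves at vertices of $T$.*

*Proof.* Take a sequence of moves from a simple coroot to $x$. Call a move *opening* if it raises a value from $0$ to $1$. An opening move at $j$ requires the neighbours of $j$ to have total value $1$. If it directly follows a non-opening move at $i$, then $i$ has value at least $2$. So $i$ is not adjacent to $j$, and the two moves can be interchanged.

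We may therefore make all opening moves first. They lead to $1_S$, and their order gives (a). The remaining moves are at vertices of $T$.

During the remaining moves, the set of vertices of value at least $2$ grows from $\varnothing$ to $T$. We check that it always satisfies (b). When a vertex $v$ enters this set, its neighbours in $S$ have positive values with sum $3$. If these values are $1,1,1$, then $v$ starts a new component and is its centre. If they are $2,1$ or a single $3$, then $v$ has at most two neighbours in $S$, each of multiplicity one, and it attaches to exactly one existing component. ∎

**Lemma 6.** *For any frame $(S,T)$, the vector $1_S$ is good, and moves at vertices of $T$ take good vectors to good vectors.*

*Proof.* The words of $1_S$ are $(0,\dots,0,1)$. They are admissible, of type $H_1$.

Let $y$ be good, with words $d,d',d''$ at a component $C$. Moves in other components do not change these words. By (1),
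$$p_c(y)=d_0+d_0'+d_0''-N,\qquad p_{v_k}(y)=d_k-d_{k-1}\quad(k\ge1,\ v_k\in T).\tag{3}$$
So there are two kinds of move in $C$.

- A move at $v_k\ne c$ changes two adjacent entries $(a+1,a)$ into $(a,a+1)$, in each copy of that arm.
- A move at $c$ requires the three first entries to sum to $N-1$, and adds $1$ to each of them.

Both kinds preserve admissibility, and the first preserves the type. It remains to find the type after a move at $c$.

If $N=1$, the three first entries are $0$, and the new type is $H_2$.

Let $N\ge2$. An admissible word with maximum $M$ begins with $M$ or $M-1$. The first entries sum to $N-1$, and by (2) the maxima sum to $N+1$. Hence exactly one word, the *leader*, begins with its maximum. The move raises a maximal entry of the leader. In each of the other two words it raises an entry, possibly $0$, that is one less than that word's maximum.

In particular, a partition with maximum $M\ge2$ and no part $M-1$ is forced to be the leader. Numbering the partitions as in the list, we obtain all the possibilities:

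| Type | Leader | New type |
|---|---|---|
| $H_2$ | any | $H_3$ |
| $H_3$ | 1st; 2nd or 3rd | $H_4$; $K_4$ |
| $H_N$, $N\ge4$ | 1st (forced) | $H_{N+1}$ |
| $K_{2m}$, $m\ge2$ | 1st (forced) | $K_{2m+1}$ |
| $K_5$ | 1st; 2nd; 3rd | $X$; $K_6$; $Y$ |
| $K_{2m+1}$, $m\ge3$ | 2nd (forced) | $K_{2m+2}$ |
| $X$, $Y$ | 1st and 2nd both forced | no move exists |

Every new type is in the list. ∎

Lemmas 5 and 6 prove the "only if" part of Theorem 3.

*Proof of Theorem 2, except for the bound $6^n$.* Let $x\in Q$, and let $C$ be a component of $T$ whose centre has value $N$. Values weakly decrease along arms, so all values on $C$ are at most $N$.

If the type is not $Y$, one arm has partition $1^N$, so all the values $N,N-1,\dots,1$ occur on it. If the type is $Y$, then $N=6$ and the arms are distinct, because their partitions are. They contain at least $1$, $2$ and $3$ non-central vertices of value at least $2$, so $|C|\ge7$. In both cases
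$$N\le n\qquad\text{and}\qquad N\le|C|+1.\tag{4}$$
Values outside $T$ are at most $1$. Hence $Q\subseteq\{0,\dots,n\}^I$, and for $n\ge2$,
$$|Q|\le(n+1)^n<3n^n<n^{n+5}.\qquad∎$$

## 5. Sufficiency, and the bound $6^n$

**Lemma 7.** *A move takes an element of $Q$ to an element of $Q$.*

*Proof.* Let $\gamma$ be quantum with $p_i(\gamma^\vee)=-1$, and put $s=s_\gamma$. Then $s\alpha_i=\alpha_i+\gamma$ is a positive root other than $\alpha_i$, so $r_is\alpha_i$ is positive too. As $r_is$ and $sr_i$ are inverse to each other,
$$\ell(r_isr_i)=\ell(r_is)+1=\ell(sr_i)+1=\ell(s)+2.$$
The positive root $r_i\gamma$ has reflection $r_isr_i$ and coroot $\gamma^\vee+e_i$, so it is quantum. ∎

*Proof of the "if" part of Theorem 3.* Fix a frame. We show by induction on height that every good vector $y$ lies in $Q$. By (a), $1_S$ is obtained from a simple coroot by moves, so $1_S\in Q$.

If $y\ne1_S$, some centre $c$ has value $N\ge2$. It suffices to find $v$ such that $p_v(y)=1$ and $y-e_v$ is good, since $y$ is then obtained from $y-e_v$ by a move. Consider the three words at $c$.

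Suppose one of them does not begin with its maximum $M$. Let $d_k$ be its first entry equal to $M$. By admissibility, $d_0=\dots=d_{k-1}=M-1$. We have $y_{v_k}\ge M$, and if $M=1$ then $y_{v_k}=N$. So $y_{v_k}\ge2$ in either case, and $v_k\in T$. By (3), $p_{v_k}(y)=1$. Lowering $y_{v_k}$ by one changes $(M-1,M)$ into $(M,M-1)$, which preserves admissibility and type. Take $v=v_k$.

Otherwise every word begins with its maximum, and $p_c(y)=1$ by (2) and (3). Lowering $y_c$ by one lowers these three first entries, which preserves admissibility. The type changes by
$$H_N\to H_{N-1},\qquad K_4\to H_3,\qquad K_N\to K_{N-1}\ \ (N\ge5),\qquad X,Y\to K_5 .$$
Take $v=c$. ∎

*Proof that $|Q|\le6^n$.* Fix $S$ and $T$, and count the $x\in Q$ that give this pair. Let $C$ be a component of $T$ with $t$ vertices. By (4), $2\le N\le t+1$.

The number of *ordered* triples of partitions coming from the list is $1,3,9,9,21$ for $N=2,\dots,6$, and $9$ for each larger $N$. The partial sums are $1,4,13,22,43,52,\dots$. So there are at most $2^{t+1}$ ways to assign partitions to the three arms.

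Such an assignment determines the multiset of entries of each word, since the length of the word is known. In an admissible word read from the left, each entry equals the largest entry not yet used, or is one less. So each of the $t-1$ non-central vertices of $C$ has at most two possible values, given the earlier values on its arm.

There are thus at most $2^{t+1}2^{t-1}=4^t$ possibilities on $C$, and
$$|Q|\le\sum_{T\subseteq S\subseteq I}4^{|T|}=6^n.\qquad∎$$

**Examples.**

1. Take the simply laced star with $n-1$ leaves. Every set $S$ containing the hub satisfies (a), so $1_S\in Q$. Hence $|Q|\ge2^{n-1}$.
2. In type $E_8$, take the frame $S=T=I$. The words have lengths $2,3,5$ and end in a positive entry. The types $H_1,H_2,H_3,K_4,K_5,Y$ give $1,8,12,12,6,5$ good vectors respectively. These are the $44$ positive roots of $E_8$ with full support.

**Remark on the definition.** Hébert and Philippe also use a second definition: $\beta$ is quantum if $\langle\beta^\vee,\gamma\rangle=1$ for every positive root $\gamma\ne\beta$ with $s_\beta\gamma$ negative. It is equivalent to ours. The $\ell(s_\beta)$ positive roots made negative by $s_\beta$ have sum $\rho-s_\beta\rho=\operatorname{ht}(\beta^\vee)\beta$, where $\langle\alpha_i^\vee,\rho\rangle=1$ for all $i$. Pairing with $\beta^\vee$ writes $2\operatorname{ht}(\beta^\vee)$ as a sum of $\ell(s_\beta)$ positive integers $\langle\beta^\vee,\gamma\rangle$, in which the term $\gamma=\beta$ equals $2$. This sum is $\ell(s_\beta)+1$ exactly when all the other terms equal $1$.

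## References

[BH] B. Brink and R. B. Howlett, *A finiteness property and an automatic structure for Coxeter groups*, Math. Ann. 296 (1993), 179–190.

[Br] B. Brink, *The set of dominance-minimal roots*, J. Algebra 206 (1998), 371–412.

[HP] A. Hébert and P. Philippe, *Quantum roots for Kac–Moody root systems and finiteness properties of the Kac–Moody affinized Bruhat order*, arXiv:2405.12559.

[Ka] V. G. Kac, *Infinite-dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[MWZ] P. Magyar, J. Weyman and A. Zelevinsky, *Multiple flag varieties of finite type*, Adv. Math. 141 (1999), 97–118; arXiv:math/9805067.

[Os] T. Oshima, *Algorithm classifying roots of star-shaped Kac–Moody root systems*, arXiv:2504.18542.

[Ri] C. M. Ringel, *Tame algebras and integral quadratic forms*, Lecture Notes in Mathematics 1099, Springer, 1984.

[Si] C. T. Simpson, *Products of matrices*, in: Differential geometry, global analysis, and topology (Halifax, 1990), CMS Conf. Proc. 12, Amer. Math. Soc., 1991, 157–185.
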